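\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor={black},citecolor={blue},urlcolor={black}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cs}{\Upsilon}
\newcommand{\dcs}{d_\Upsilon}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ent}{Ent}

\begin{document}

\title[Ricci bounds for configuration spaces]{A short proof of the Ricci curvature bound for configuration spaces}
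\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Erbar and Huesmann proved that the heat flow on the configuration
  space over a manifold with $\Ric\geq K$ is the gradient flow of the
  entropy in the sense of $\mathrm{EVI}_K$. We give a short proof. We
  show that the inequality follows by duality from two classical
  estimates at a fixed time, the log-Harnack inequality and the
  Davies--Gaffney inequality, and that both lift directly from finitely
  many particles to the configuration space.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold with distance $d$
and volume measure $m$. As in \cite{EH15} we assume $m(M)=\infty$. The
configuration space $\cs$ consists of the counting measures
$\gamma=\sum_i\delta_{x_i}$ on $M$ that are finite on compact sets. It
carries the Poisson measure $\pi$, the non-normalized
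$L^2$-transportation distance $\dcs$, which may be infinite, and the
heat semigroup $T^\cs_t$ of {\sc Albeverio--Kondratiev--R\"ockner}
\cite{AKR98}. On the set $\cP(\cs)$ of probability measures these induce
the relative entropy $\ent=\ent(\cdot|\pi)$, the Wasserstein distance
$W_2$ and the dual semigroup $H_t$. Precise definitions are given below.

The purpose of this article is to give a simple proof of the following
theorem of {\sc Erbar--Huesmann} \cite[Thm.~1.3, Thm.~5.10]{EH15}.

\begin{theorem}\label{thm:EVI}
  Let $\Ric_M\geq K$ with $K\in\R$, and let $\mu,\sigma\in\cP(\cs)$
  satisfy $\ent(\sigma)<\infty$ and $W_2(\mu,\sigma)<\infty$. Then
  $\ent(H_t\mu)$ and $W_2(H_t\mu,\sigma)$ are finite for every $t>0$,
  and
  \begin{align}\label{eq:EVI}
    \frac{\mathrm{d}^+}{\mathrm{d}t}\,\frac12W_2^2(H_t\mu,\sigma)
    +\frac K2W_2^2(H_t\mu,\sigma)~\leq~\ent(\sigma)-\ent(H_t\mu)\;.
  \end{align}
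  Moreover, $W_2(H_t\mu,\mu)\to0$ as $t\to0$, and $t\mapsto H_t\mu$ is
  locally absolutely continuous on $(0,\infty)$. In particular, the
  upper right derivative in \eqref{eq:EVI} is an ordinary derivative for
  a.e.\ $t$.
\end{theorem}

The Evolution Variational Inequality \eqref{eq:EVI} contains the
synthetic Ricci bound for $\cs$, see \cite[Cor.~1.4]{EH15}.

\begin{corollary}\label{cor:convex}
  Let $\Ric_M\geq K$. If $(\mu_s)_{s\in[0,1]}$ is any constant speed
  $W_2$-geodesic whose endpoints have finite entropy and finite
  distance, then
  \begin{align*}
    \ent(\mu_s)~\leq~(1-s)\ent(\mu_0)+s\ent(\mu_1)-\frac K2s(1-s)W_2^2(\mu_0,\mu_1)\;.
  \end{align*}
\end{corollary}

Our proof uses two properties of the heat semigroup at a fixed time
$t>0$. Put
\begin{align}\label{eq:ct}
  c_t~:=~\frac{2Kt}{\e^{2Kt}-1}~=~1-Kt+O(t^2)\qquad(c_t:=1\text{ if }K=0)\;.
\end{align}

\begin{itemize}
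\item[(LH)] \emph{Log-Harnack inequality:} for positive functions $h$,
  \begin{align*}
    T^\cs_t\log h(\gamma)~\leq~\log T^\cs_th(\eta)+\frac{c_t}{4t}\dcs^2(\gamma,\eta)\;.
  \end{align*}
\item[(DG)] \emph{Davies--Gaffney inequality:} if
  $a(\eta)+b(\gamma)\leq\dcs^2(\gamma,\eta)/2t$ for all $\gamma,\eta$, then
  \begin{align*}
    \int(T^\cs_th)^2\,\e^{a}\dd\pi~\leq~\int h^2\,\e^{-b}\dd\pi\;.
  \end{align*}
\end{itemize}

Both are easy to lift to $\cs$, for different reasons. (LH) carries the
curvature but does not involve the reference measure, so it follows by
tensorization. (DG) involves the reference measure but no curvature, so
it can be localized to bounded domains of $M$, convex or not.

The main observation is that the weights allowed in (DG) are exactly the
competitors in the Kantorovich duality. Applying (LH) and (DG) to the
same function $h$ then gives the following estimate in a few lines.

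\begin{theorem}\label{thm:step}
  Under the assumptions of Theorem \ref{thm:EVI} we have for all $t>0$
  \begin{align}\label{eq:step}
    \ent(H_t\mu)+\frac1{2t}W_2^2(H_t\mu,\sigma)~\leq~\ent(\sigma)+\frac{c_t}{2t}W_2^2(\mu,\sigma)\;.
  \end{align}
\end{theorem}

In view of \eqref{eq:ct}, this is a difference quotient version of
\eqref{eq:EVI}.

\begin{remark}
  The proof in \cite{EH15} adapts the action estimate of {\sc
    Ambrosio--Gigli--Savar\'e} \cite{AGS15}, which differentiates along
  a two-parameter family of measures on $\cs$. It relies on the
  Rademacher theorem on $\cs$ \cite{RS99}, the identification of the
  Dirichlet form with the Cheeger energy, and the gradient estimate on
  $\cs$. It further needs the Hamilton--Jacobi equation and Lisini's
  theorem in extended metric spaces, Fisher information bounds, a
  threefold regularization of curves and a truncation of the entropy.

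  None of these is used here, and neither is the EVI or the convexity of
  the entropy on $M$. The only calculus is one integration by parts on a
  bounded finite-dimensional domain, in Lemma \ref{lem:imp}. The
  Alexandrov bound, the Bochner inequality and the gradient estimate,
  which \cite{EH15} already obtains by direct lifting, are not revisited.
\end{remark}

\subsection*{Connection to the literature}

{\sc Dello Schiavo--Suzuki} \cite{DSS22} extended Theorem \ref{thm:EVI}
to $\mathsf{RCD}^*(K,N)$ base spaces. {\sc Suzuki} \cite{Su25} proved an
EVI for interacting systems in $\R^n$ that are limits of finite systems
with a curvature bound. For general extended metric measure spaces, {\sc
  Ambrosio--Erbar--Savar\'e} \cite{AES16} derive an EVI from the gradient
estimate, for transport distances that a priori differ from $W_2$, and
{\sc Suzuki--Yokota} \cite{SY26} show that the EVI is stable under
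inverse limits. In the smooth setting, {\sc Bakry--Gentil--Ledoux}
\cite{BGL15} discuss Harnack inequalities and the EVI side by side, and
treat the latter by the method of \cite{AGS15}.

The ingredients of our proof are known. On manifolds, (LH) is due to
{\sc Bobkov--Gentil--Ledoux} \cite{BGL01} and {\sc Wang} \cite{Wa10}.
{\sc Deng} \cite{De14} proved it on $\cs$, and \cite{EH15} uses it to
show that $H_t\mu$ has finite entropy. On manifolds, (DG) is a form of
the integral maximum principle of {\sc Gaffney}, {\sc Aronson}, {\sc
  Davies} and {\sc Grigor'yan} \cite{Ga59,Ar67,Da92,Gr94}. It is closely
related to the lower bound of the entropic transport cost by $W_2^2$ that
comes from its Benamou--Brenier formula, see \cite{GLR17}. Freezing the
particles outside a bounded set is a standard device, see e.g.\
\cite{Os96}. The joint use of the dual formulas for entropy and transport
goes back to {\sc Bobkov--G\"otze} \cite{BG99}. What is new, to our
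knowledge, is that (LH) and (DG) together imply \eqref{eq:step}, and
hence the EVI.

\subsection*{Outline}

Section \ref{sec:prelim} describes the distance and the heat semigroup on
$\cs$, and Section \ref{sec:OT} recalls the two duality formulas. In
Section \ref{sec:lift} we lift (LH), (DG) and the Wasserstein
contraction. The results stated above are proved in Section
\ref{sec:RCD}. The Appendix proves an approximation lemma, which
identifies $H_t$ on singular measures with the extension used in
\cite{EH15}.

\section{Preliminaries}\label{sec:prelim}

From now on we assume $\Ric_M\geq K$.

\subsection{Differentiable and metric structure}

With the vague topology, $\cs$ is a Polish space. We write
$\gamma(f)=\int f\dd\gamma$, and we call $(x_i)_i$ a \emph{labeling} of
$\gamma$ if $\gamma=\sum_i\delta_{x_i}$. For a Borel function
$u:M\to[-1,0]$ put
\begin{align*}
  e_u(\gamma)~:=~\prod_i\big(1+u(x_i)\big)\;.
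\end{align*}
Let $\cD=\{u\in C_c^\infty(M):-1<u\leq0\}$. The family $(e_u)_{u\in\cD}$
contains $1$, is stable under products and generates the Borel
$\sigma$-algebra. Hence it determines probability measures on $\cs$, and
its span is dense in $L^2$ of any such measure.

The Poisson measure satisfies $\int e_u\dd\pi=\exp(\int u\dd m)$, and
$\int\gamma(f)\dd\pi=\int f\dd m$ for $f\geq0$. Let $B\subset M$ be
bounded and open. Under $\pi$, given $\gamma|_{M\setminus B}$ and
$\gamma(B)=n$, the restriction $\gamma|_B$ consists of $n$ independent
uniform points.

For a cylinder function $F(\gamma)=g(\gamma(f_1),\dots,\gamma(f_k))$ with
$g\in C_b^\infty(\R^k)$ and $f_j\in C_c^\infty(M)$, let
$\cE(F)=\int\sum_i|\nabla_{x_i}F|^2\dd\pi$. The closure of $\cE$ is a
Dirichlet form \cite{AKR98}, and $T^\cs_t$ is the associated symmetric
Markov semigroup. It acts on $L^2(\pi)$ and on $L^1(\pi)$.

The distance on $\cs$ is given by
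\begin{align*}
  \dcs^2(\gamma,\eta)~=~\inf_q\int d^2(x,y)\dd q(x,y)~\in~[0,\infty]\;,
\end{align*}
where $q$ runs over the measures on $M\times M$ with marginals $\gamma$
and $\eta$. The next lemma is standard, cf.\ \cite{RS99,EH15}. We include
a proof for completeness.

\begin{lemma}\label{lem:matching}
  The function $\dcs$ is lower semicontinuous on $\cs\times\cs$. If
  $\dcs(\gamma,\eta)<\infty$, there are labelings $(x_i)_i$ of $\gamma$
  and $(y_i)_i$ of $\eta$, called optimal, with
  $\dcs^2(\gamma,\eta)=\sum_id^2(x_i,y_i)$.
\end{lemma}

\begin{proof}
  A coupling $q$ of cost at most $C$ satisfies $q(d>R)\leq C/R^2$. Let
  $\gamma_n\to\gamma$ and $\eta_n\to\eta$, and let $q_n$ be couplings of
  $\gamma_n,\eta_n$ of cost at most $C$. A subsequence of $(q_n)$
  converges vaguely. By the tail bound the limit has marginals
  $\gamma,\eta$, and its cost is at most $C$. This proves the first claim.

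  Now fix any labelings of $\gamma$ and $\eta$. Couplings are then
  described by doubly stochastic matrices. By the tail bound and local
  finiteness, the matrices of cost at most $C$ form a compact set for
  entrywise convergence. So the minimizers form a non-empty compact face
  of the convex set of all doubly stochastic matrices. By the
  Krein--Milman theorem, some minimizer is an extreme point of that set.
  Its extreme points are the permutation matrices, by Birkhoff's theorem
  and its countable version due to Kendall and Kiefer \cite{Ke60}.
\end{proof}

In particular, convergence in $\dcs$ implies vague convergence.

\subsection{The heat semigroup}

Let $T^M_t=\e^{t\Delta}$ be the heat semigroup on $M$. Since the Ricci
curvature is bounded below, its kernels $p_t(x,\cdot)$ are probability
measures. We quote two estimates on $M$, from \cite[Thm.~1.1]{Wa10} and
\cite{vRS05} respectively. For all $x,y\in M$ and $t>0$,
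\begin{align}\label{eq:LH-M}
  \ent\big(p_t(x,\cdot)\,\big|\,p_t(y,\cdot)\big)~&\leq~\frac{c_t}{4t}\,d^2(x,y)\;,\\
  \label{eq:WC-M}
  W_{2,d}\big(p_t(x,\cdot),p_t(y,\cdot)\big)~&\leq~\e^{-Kt}d(x,y)\;.
\end{align}
Here $W_{2,d}$ is the $L^2$-Wasserstein distance over $M$.

The only further fact we quote about $T^\cs_t$ is
\cite[Prop.~4.1]{AKR98}, restated in \cite[Prop.~2.1]{KLR03}. On a
complete and stochastically complete manifold,\footnote{No curvature
  bound is involved. The orientability assumed in these references plays
  no role; see \cite{DSS22} for general base spaces.}
\begin{align}\label{eq:AKR}
  T^\cs_te_u~=~e_{T^M_tu}\quad\pi\text{-a.e.}\qquad\text{for all }u\in\cD\;.
\end{align}

This yields a pointwise version of the semigroup, as in
\cite{KLR03,DSS22}. Fix $t>0$. Given $\gamma=\sum_i\delta_{x_i}$, let
$X_i$ be independent random points with laws $p_t(x_i,\cdot)$. By the two
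Borel--Cantelli lemmas, $\sum_i\delta_{X_i}$ is a.s.\ locally finite if
and only if $\gamma$ lies in the Borel set
\begin{align*}
  \Theta_t~:=~\big\{\gamma\in\cs:\ \gamma(T^M_t\one_B)<\infty\text{ for every ball }B\big\}\;.
\end{align*}
For $\gamma\in\Theta_t$ let $p^\cs_t(\gamma,\cdot)$ be the law of
$\sum_i\delta_{X_i}$.

\begin{lemma}\label{lem:kernel}
  We have $\pi(\Theta_t)=1$. For bounded Borel $F$, the function
  $\gamma\mapsto\int F\dd p^\cs_t(\gamma,\cdot)$ is a Borel version of
  $T^\cs_tF$.
\end{lemma}

\begin{proof}
  The first claim follows from
  $\int\gamma(T^M_t\one_B)\dd\pi=m(B)<\infty$. By independence,
  $\int e_u\dd p^\cs_t(\gamma,\cdot)=e_{T^M_tu}(\gamma)$ for $u\in\cD$. So
  $p^\cs_t$ is a Borel kernel, and it preserves $\pi$ because
  $\int T^M_tu\dd m=\int u\dd m$. It therefore defines a contraction of
  $L^2(\pi)$, which agrees with $T^\cs_t$ on a dense subspace by
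  \eqref{eq:AKR}.
\end{proof}

In the sequel $T^\cs_tF$ always denotes this version on $\Theta_t$. For
$\mu\in\cP(\cs)$ with $\mu(\Theta_t)=1$ we define
\begin{align}\label{eq:dual}
  H_t\mu~:=~\int p^\cs_t(\gamma,\cdot)\dd\mu(\gamma)\;.
\end{align}
By the symmetry of $T^\cs_t$ we have $H_t(f\pi)=(T^\cs_tf)\pi$.

\section{Optimal transport and entropy on configuration space}\label{sec:OT}

For $\rho,\sigma\in\cP(\cs)$ let $W_2^2(\rho,\sigma)$ be the infimum of
$\int\dcs^2\dd q$ over all couplings $q$ of $\rho$ and $\sigma$. We call
a pair $(a,b)$ of bounded Borel functions on $\cs$ \emph{$t$-admissible}
if
\begin{align*}
  a(\eta)+b(\gamma)~\leq~\frac1{2t}\dcs^2(\gamma,\eta)\qquad\text{for all }\gamma,\eta\in\cs\;.
\end{align*}
The Kantorovich duality holds for every lower semicontinuous cost with
values in $[0,\infty]$ on a Polish space \cite[Thm.~1.3]{Vi03}. Thus
\begin{align}\label{eq:Kant}
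  \frac1{2t}W_2^2(\rho,\sigma)~=~\sup\Big\{\int a\dd\sigma+\int b\dd\rho\ :\ (a,b)\text{ $t$-admissible}\Big\}\;,
\end{align}
whether or not the left hand side is finite.

For probability measures $\rho,\lambda$ on a Polish space, let
$\ent(\rho|\lambda)=\int f\log f\dd\lambda$ if $\rho=f\lambda$, and
$\ent(\rho|\lambda)=\infty$ if $\rho\not\ll\lambda$. The dual formula for
the entropy reads
\begin{align}\label{eq:DV}
  \ent(\rho|\lambda)~=~\sup\Big\{\int g\dd\rho-\log\int\e^g\dd\lambda\ :\ g\text{ bounded Borel}\Big\}\;.
\end{align}
We also use its other basic properties, see e.g.\ \cite{DE97}. It is
weakly lower semicontinuous, does not increase under measurable maps, is
additive over countable products, and satisfies the chain rule under
disintegration.

The entropy is lower semicontinuous for $W_2$ as well:
\begin{align}\label{eq:lsc}
  W_2(\mu_n,\mu)\to0\quad\Longrightarrow\quad\ent(\mu)\leq\liminf_n\ent(\mu_n)\;.
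\end{align}
Indeed, by gluing couplings we find random configurations
$\gamma_n\sim\mu_n$ and $\gamma\sim\mu$ with
$\E\,\dcs^2(\gamma_n,\gamma)\to0$. Every subsequence has a further
subsequence along which $\gamma_n\to\gamma$ a.s.\ in $\dcs$, hence
vaguely. So $\mu_n\to\mu$ weakly.

Finally, let $D(\ent)=\{\ent<\infty\}$, and let $\cP_e$ be the set of
measures at finite $W_2$-distance from some element of $D(\ent)$.

\section{Lifting estimates to $\cs$}\label{sec:lift}

Throughout this section $t>0$ is fixed.

\subsection{Log-Harnack inequality}

\begin{proposition}\label{prop:LH}
  Let $\eta\in\Theta_t$ and $\dcs(\gamma,\eta)<\infty$. Then
  $\gamma\in\Theta_t$, and for every Borel function $h>0$ with $\log h$
  bounded we have
  \begin{align}\label{eq:LH}
    T^\cs_t\log h(\gamma)~\leq~\log T^\cs_th(\eta)+\frac{c_t}{4t}\dcs^2(\gamma,\eta)\;.
  \end{align}
\end{proposition}

\begin{proof}
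  Take optimal labelings $(x_i)_i$ of $\gamma$ and $(y_i)_i$ of $\eta$.
  By additivity of the entropy and \eqref{eq:LH-M},
  \begin{align*}
    \ent\Big(\bigotimes_ip_t(x_i,\cdot)\,\Big|\,\bigotimes_ip_t(y_i,\cdot)\Big)
    ~\leq~\frac{c_t}{4t}\sum_id^2(x_i,y_i)~=~\frac{c_t}{4t}\dcs^2(\gamma,\eta)\;.
  \end{align*}
  So the first product is absolutely continuous with respect to the
  second. Hence it too is concentrated on locally finite sequences, i.e.\
  $\gamma\in\Theta_t$. Forgetting the labels, we obtain the same bound
  for $\ent\big(p^\cs_t(\gamma,\cdot)|p^\cs_t(\eta,\cdot)\big)$. Now
  apply \eqref{eq:DV} with $g=\log h$.
\end{proof}

Let $\mu\in\cP_e$, and let $q$ be a coupling of finite cost between $\mu$
and some $\sigma\in D(\ent)$. Since $\sigma\ll\pi$, the proposition
applies to $q$-a.e.\ pair $(\gamma,\eta)$. Thus $\mu(\Theta_t)=1$, and
\eqref{eq:dual} defines $H_t\mu$ for all $\mu\in\cP_e$.

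\subsection{Davies--Gaffney inequality}

Let $\Omega$ be a bounded open subset of a complete connected Riemannian
manifold, whose distance we again denote by $d$. The Neumann semigroup
$N_s$ of $\Omega$ is the semigroup of the form $\int_\Omega|\nabla u|^2$
with domain $W^{1,2}(\Omega)$. The following is the classical integral
maximum principle, cf.\ \cite{Gr94}, with a weight given by the Hopf--Lax
formula.

\begin{lemma}\label{lem:imp}
  Let $a,b$ be bounded Borel functions on $\Omega$ with
  $a(y)+b(x)\leq d^2(x,y)/2t$ for all $x,y\in\Omega$. Then for all
  $h\in L^2(\Omega)$
  \begin{align*}
    \int_\Omega(N_th)^2\,\e^a~\leq~\int_\Omega h^2\,\e^{-b}\;.
  \end{align*}
\end{lemma}

\begin{proof}
  For $s>0$ and $y\in\Omega$ put
  \begin{align*}
    \xi_s(y)~=~\inf_{x\in\Omega}\Big\{\frac{d^2(x,y)}{2s}-b(x)\Big\}\;.
  \end{align*}
  Then $\xi_s\leq-b$ and $\xi_t\geq a$. The function $\xi$ is bounded.
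  Since $\Omega$ is bounded, $\xi$ is Lipschitz on $[\eps,t]\times\Omega$
  for each $\eps>0$. The triangle inequality gives
  $\xi_{s+r}(z)\leq\xi_s(y)+d^2(y,z)/2r$. At a point $(s,y)$ where $\xi$
  is differentiable, take $z=\exp_y(r\nabla\xi_s(y))$ and let
  $r\searrow0$. This shows that
  $\partial_s\xi_s\leq-\frac12|\nabla\xi_s|^2$ almost everywhere.

  Let $u_s=N_sh$ and $I(s)=\int_\Omega u_s^2\,\e^{\xi_s}$. Then $I$ is
  locally Lipschitz on $(0,t]$. Testing the heat equation with
  $u_s\e^{\xi_s}\in W^{1,2}(\Omega)$, we find for a.e.\ $s$
  \begin{align*}
    I'(s)~&=~\int_\Omega\Big(u_s^2\,\partial_s\xi_s-2|\nabla u_s|^2-2u_s\langle\nabla u_s,\nabla\xi_s\rangle\Big)\e^{\xi_s}\\
    &\leq~-2\int_\Omega\Big|\nabla u_s+\frac12u_s\nabla\xi_s\Big|^2\e^{\xi_s}~\leq~0\;.
  \end{align*}
  Hence $\int_\Omega u_t^2\e^a\leq I(t)\leq I(s)\leq\int_\Omega u_s^2\e^{-b}$,
  and we let $s\searrow0$.
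\end{proof}

\begin{proposition}\label{prop:DG}
  For every $t$-admissible pair $(a,b)$ and every bounded Borel function
  $h$ on $\cs$ we have
  \begin{align}\label{eq:DG}
    \int(T^\cs_th)^2\,\e^{a}\dd\pi~\leq~\int h^2\,\e^{-b}\dd\pi\;.
  \end{align}
\end{proposition}

\begin{proof}
  Let $B\subset M$ be a bounded open set with smooth boundary. Let
  $T^B_t$ be the transition operator on $\cs$ under which the points in
  $B$ perform independent reflected Brownian motions and all other points
  stay fixed.

  Condition $\pi$ on $\gamma|_{M\setminus B}=\omega$ and $\gamma(B)=n$.
  The result is the image of the normalized volume of $B^n\subset M^n$
  under the map
  \begin{align*}
    J(x_1,\dots,x_n)~=~\omega+\sum_{i=1}^n\delta_{x_i}\;.
  \end{align*}
  We have $(T^B_th)\circ J=N_t(h\circ J)$, where $N_t$ is the Neumann
  semigroup of $B^n$. Since $J$ is $1$-Lipschitz from the distance of
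  $M^n$ to $\dcs$, Lemma \ref{lem:imp} applies to $a\circ J$ and
  $b\circ J$. (For $n=0$ it reduces to $a\leq-b$.) Averaging over
  $(\omega,n)$ gives \eqref{eq:DG} with $T^B_t$ in place of $T^\cs_t$.
  The case $a=b=0$ shows that $T^B_t$ is a contraction of $L^2(\pi)$.

  It remains to show that $T^B_th\to T^\cs_th$ in $L^2(\pi)$ along an
  exhaustion $B\nearrow M$. By density we may take $h=e_u$ with
  $u\in\cD$. Once $B$ contains the support of $u$, we have
  $T^B_te_u=e_{v_B}$, where $v_B$ is the Neumann heat flow of $u$ in $B$
  at time $t$, extended by zero. Likewise $T^\cs_te_u=e_v$ with
  $v=T^M_tu$. All factors in these products lie in $[0,1]$, so
  \begin{align*}
    \int|e_{v_B}-e_v|^2\dd\pi~\leq~\int\gamma\big(|v_B-v|\big)\dd\pi(\gamma)~=~\int|v_B-v|\dd m\;.
  \end{align*}
  The functions $-v_B$ and $-v$ both have integral $\int|u|\dd m$. Both
  dominate the Dirichlet heat flow $w_B$ of $|u|$ in $B$ at time $t$, and
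  $w_B\nearrow-v$ as $B\nearrow M$. Therefore
  $\int|v_B-v|\dd m\leq2\int(-v-w_B)\dd m\to0$.
\end{proof}

\subsection{Wasserstein contraction}

The next estimate is not needed for Theorem \ref{thm:step}. It serves
only to pass from densities to singular initial measures. We use the
product coupling of \cite{EH15}.

\begin{proposition}\label{prop:WC}
  If $\mu,\nu\in\cP(\cs)$ are concentrated on $\Theta_t$, then
  \begin{align*}
    W_2(H_t\mu,H_t\nu)~\leq~\e^{-Kt}W_2(\mu,\nu)\;.
  \end{align*}
\end{proposition}

\begin{proof}
  Let $\gamma,\eta\in\Theta_t$ be at finite distance, with optimal
  labelings $(x_i)_i$ and $(y_i)_i$. Couple $p_t(x_i,\cdot)$ and
  $p_t(y_i,\cdot)$ optimally, independently for different $i$. By
  \eqref{eq:WC-M}, every $t$-admissible pair satisfies
  \begin{align*}
    T^\cs_ta(\eta)+T^\cs_tb(\gamma)~\leq~\frac{\e^{-2Kt}}{2t}\dcs^2(\gamma,\eta)\;.
  \end{align*}
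  Integrate against a coupling of $\mu$ and $\nu$ and use
  \eqref{eq:Kant}.
\end{proof}

\section{Synthetic Ricci curvature}\label{sec:RCD}

\subsection{The entropy--transport estimate}

\begin{proof}[Proof of Theorem \ref{thm:step}]
  Let $g$ be a bounded Borel function, let $(a,b)$ be $t$-admissible, and
  put
  \begin{align*}
    h~=~\e^{(g+b)/2}\;.
  \end{align*}
  Multiply \eqref{eq:LH} by $2$, integrate against a coupling of $\mu$
  and $\sigma$ of finite cost, and minimize over the coupling. This gives
  \begin{align*}
    \int(g+b)\dd H_t\mu~\leq~\int\log\big[(T^\cs_th)^2\big]\dd\sigma+\frac{c_t}{2t}W_2^2(\mu,\sigma)\;.
  \end{align*}
  On the other hand, \eqref{eq:DV} and \eqref{eq:DG} yield
  \begin{align*}
    \int\Big(\log\big[(T^\cs_th)^2\big]+a\Big)\dd\sigma
    ~&\leq~\ent(\sigma)+\log\int(T^\cs_th)^2\,\e^a\dd\pi\\
    &\leq~\ent(\sigma)+\log\int\e^g\dd\pi\;.
  \end{align*}
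  All terms are finite. Adding the two inequalities we obtain
  \begin{multline*}
    \Big[\int g\dd H_t\mu-\log\int\e^g\dd\pi\Big]+\Big[\int a\dd\sigma+\int b\dd H_t\mu\Big]\\
    \leq~\ent(\sigma)+\frac{c_t}{2t}W_2^2(\mu,\sigma)\;.
  \end{multline*}
  By \eqref{eq:DV}, the supremum of the first bracket over $g$ is
  $\ent(H_t\mu)$. By \eqref{eq:Kant}, the supremum of the second bracket
  over $(a,b)$ is $W_2^2(H_t\mu,\sigma)/2t$.
\end{proof}

\subsection{Properties of the dual semigroup}

The following statement is \cite[Lem.~5.1]{EH15}. We prove it in the
Appendix.

\begin{lemma}\label{lem:approx}
  The set $D(\ent)$ is $W_2$-dense in $\cP_e$.
\end{lemma}

By this lemma and Proposition \ref{prop:WC}, the map $H_t$ on $\cP_e$ is
the unique $W_2$-continuous extension of $f\pi\mapsto(T^\cs_tf)\pi$ from
$D(\ent)$. So it coincides with the dual semigroup of \cite{EH15}. By
\eqref{eq:step} it maps $\cP_e$ into $D(\ent)$, and the identity
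$H_sH_t=H_{s+t}$ extends from $D(\ent)$ to $\cP_e$ by continuity.
Moreover,
\begin{align}\label{eq:cont}
  \lim_{t\searrow0}W_2(H_t\mu,\mu)~=~0\qquad\text{for all }\mu\in\cP_e\;.
\end{align}
Indeed, let $\nu\in D(\ent)$ be at finite distance from $\mu$. Since
$\ent\geq0$, \eqref{eq:step} gives
$\limsup_{t\searrow0}W_2(H_t\mu,\nu)\leq W_2(\mu,\nu)$. Hence
$\limsup_{t\searrow0}W_2(H_t\mu,\mu)\leq2W_2(\mu,\nu)$, which can be made
arbitrarily small by Lemma \ref{lem:approx}.

\subsection{EVI and geodesic convexity}

\begin{proof}[Proof of Theorem \ref{thm:EVI}]
  Write $\mu_t=H_t\mu$. The finiteness claims are contained in
  \eqref{eq:step}, and the convergence as $t\to0$ is \eqref{eq:cont}.
  Applying \eqref{eq:step} to $\mu_t$ with time $r>0$ gives
  \begin{align*}
    \frac{W_2^2(\mu_{t+r},\sigma)-W_2^2(\mu_t,\sigma)}{2r}+\frac{1-c_r}{2r}W_2^2(\mu_t,\sigma)
    ~\leq~\ent(\sigma)-\ent(\mu_{t+r})\;.
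  \end{align*}
  Let $r\searrow0$. Then $(1-c_r)/2r\to K/2$ by \eqref{eq:ct}, and
  $\liminf_r\ent(\mu_{t+r})\geq\ent(\mu_t)$ by \eqref{eq:cont} and
  \eqref{eq:lsc}. This proves \eqref{eq:EVI}.

  For $0<s<t$, apply \eqref{eq:step} with both measures equal to $\mu_s$:
  \begin{align*}
    W_2^2(\mu_t,\mu_s)~\leq~2(t-s)\big(\ent(\mu_s)-\ent(\mu_t)\big)\;.
  \end{align*}
  In particular, the entropy is non-increasing. For disjoint intervals
  $(s_j,t_j)\subset[\eps,\infty)$ with $\eps>0$, the Cauchy--Schwarz
  inequality then gives
  \begin{align*}
    \sum_jW_2(\mu_{t_j},\mu_{s_j})~\leq~\Big(2\ent(\mu_\eps)\sum_j(t_j-s_j)\Big)^{1/2}\;.
  \end{align*}
  This is the claimed absolute continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
  We argue as {\sc Daneri--Savar\'e} \cite{DS08}. Put
  $L=W_2(\mu_0,\mu_1)$. By the triangle inequality, every
  $\rho\in\cP(\cs)$ satisfies
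  \begin{align*}
    (1-s)W_2^2(\rho,\mu_0)+sW_2^2(\rho,\mu_1)~\geq~s(1-s)L^2\;,
  \end{align*}
  with equality for $\rho=\mu_s$. Apply \eqref{eq:step} to $\mu=\mu_s$,
  once with $\sigma=\mu_0$ and once with $\sigma=\mu_1$, and average with
  weights $1-s$ and $s$. We get
  \begin{align*}
    \ent(H_t\mu_s)~\leq~(1-s)\ent(\mu_0)+s\ent(\mu_1)-\frac{1-c_t}{2t}\,s(1-s)L^2\;.
  \end{align*}
  Now let $t\searrow0$ and use \eqref{eq:ct}, \eqref{eq:cont} and
  \eqref{eq:lsc}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
  Let $\sigma\in D(\ent)$ and $W_2(\mu,\sigma)<\infty$. As in
  \cite{EH15}, we keep the points of $\sigma$ outside a large ball and
  smear out the points of $\mu$ inside it. We smear over a fixed finite
  partition, which reduces the entropy estimate to one use of the chain
  rule.

  \emph{Construction.} Take a coupling of $\mu$ and $\sigma$ of finite
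  cost. Being a pair of optimal labelings of $(\gamma,\eta)$ is a Borel
  condition. By Lemma \ref{lem:matching} and the Jankov--von Neumann
  selection theorem \cite[Thm.~18.1]{Kec95}, there are thus random
  sequences $(x_i)_i$ and $(y_i)_i$ with
  \begin{align*}
    \sum_i\delta_{x_i}\sim\mu\;,\qquad\eta:=\sum_i\delta_{y_i}\sim\sigma\;,\qquad\E\sum_id^2(x_i,y_i)<\infty\;.
  \end{align*}
  Let $B$ be an open ball and $\eps>0$. Applying \eqref{eq:DV} to
  truncations of $\gamma\mapsto\gamma(B)$, we see that
  \begin{align*}
    \E\,\eta(B)~\leq~\ent(\sigma)+(\e-1)\,m(B)~<~\infty\;.
  \end{align*}
  Partition $B$ into finitely many Borel cells of positive volume and
  diameter at most $\eps$, for instance the Voronoi cells of a finite
  $\eps/2$-net in $B$. Choose $C\geq1$ such that every cell has volume at
  least $m(B)/C$.

  Given the two sequences, choose points $z_i$ independently as follows:
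  \begin{itemize}
  \item if $y_i\notin B$, then $z_i=y_i$;
  \item if $y_i\in B$ and $x_i\in B$, then $z_i$ is uniform in the cell of $x_i$;
  \item if $y_i\in B$ and $x_i\notin B$, then $z_i$ is uniform in the cell of $y_i$.
  \end{itemize}
  Let $\nu$ be the law of $\zeta=\sum_i\delta_{z_i}$.

  \emph{Distance.} Matching $x_i$ with $z_i$ gives
  \begin{align*}
    W_2^2(\mu,\nu)~\leq~2\,\E\sum_id^2(x_i,y_i)\one_{\{(x_i,y_i)\notin B\times B\}}+2\eps^2\,\E\,\eta(B)\;.
  \end{align*}
  The first term tends to $0$ as $B\nearrow M$ by dominated convergence.
  For fixed $B$, the second term tends to $0$ with $\eps$.

  \emph{Entropy.} Let $R(\gamma)=(\gamma|_{M\setminus B},\gamma(B))$. By
  construction $R(\zeta)=R(\eta)$, so $R_*\nu=R_*\sigma$. Given the two
  sequences, the points $z_i\in B$ are independent, and each has density
  at most $C$ with respect to the uniform distribution on $B$. Averaging
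  over the sequences, we get
  \begin{align*}
    \nu\big(\cdot\,\big|\,R=(\omega,n)\big)~\leq~C^n\,\pi\big(\cdot\,\big|\,R=(\omega,n)\big)\;.
  \end{align*}
  The chain rule now yields
  \begin{align*}
    \ent(\nu)~\leq~\ent(R_*\sigma|R_*\pi)+\E\,\eta(B)\log C
    ~\leq~\ent(\sigma)+\E\,\eta(B)\log C\;,
  \end{align*}
  which is finite.
\end{proof}

\end{document}
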